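\documentclass[envcountsame,envcountsect,runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\msf}{\mathsf}
\newcommand{\nat}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cpi}[2]{\mathrm{\Pi}^{#1}_{#2}}
\newcommand{\SNdp}[2]{\msf{SN}(#1_{\msf{top}}/#2)}
\newcommand{\SNdps}[3]{\msf{SN}(#3,#1_{\msf{top}}/#2)}
\newcommand{\lend}{{\triangleright}}
\newcommand{\new}{{\Box}}
\newcommand{\hd}[1]{\langle #1\rangle}
\newcommand{\sa}{\msf{a}}
\newcommand{\sbb}{\msf{b}}
\newcommand{\code}[1]{\lceil #1\rceil}

\begin{document}

\title{Degrees of Undecidability in Rewriting\\ with One or Two Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Degrees of Undecidability with One or Two Rules}
\institute{}
\maketitle

\begin{abstract}
A dependency pair problem is finite if no reduction applies its pairs
infinitely often at the root. Endrullis, Geuvers and Zantema proved that,
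without minimality flag, this property is $\cpi{1}{1}$-complete, even when the
pairs coincide with the rules.

We determine, for every signature, how many rules their theorem needs. One rule
suffices as soon as some symbol has arity at least two. If there is also a
constant, the rule can be chosen linear and non-erasing. In string rewriting two
rules over two letters suffice, one of them being $\sa\sa\to\sa$. For every
other combination of signature and number of rules the property is decidable, so
no intermediate degree occurs. The same classification holds for single terms,
where hardness is already attained by a fixed system.
\end{abstract}

\section{Introduction}

The arithmetical and the analytical hierarchy measure how far a property is from
being decidable. Termination of a finite term rewriting system (TRS) lies low in
this scale: every term has finitely many one-step reducts, and this puts
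termination in the class $\cpi{0}{2}$. The dependency pair method~\cite{AG00}
replaces termination by a property $\SNdp{R}{S}$ of two systems, the
\emph{pairs} $R$ and the \emph{rules} $S$. It says that root steps of $R$,
interleaved with arbitrary steps of $S$, cannot go on forever. Here the bound on
branching is lost, because any number of $S$-steps may separate two $R$-steps.

Endrullis, Geuvers and Zantema~\cite{EGZ09} showed that this loss is essential:
$\SNdp{R}{S}$ is $\cpi{1}{1}$-complete, and hence not arithmetical. They prove
this in the strong form $R=S$, where the property is known as \emph{top
termination}. Their systems contain rules for every transition of a Turing
machine, a ternary symbol, and a rule that duplicates a variable. This leaves
the question of how small a system can be before the problem becomes easier.

\paragraph{Our Contribution}

We answer this question for top termination, over all signatures and for all
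numbers of rules; see Figure~\ref{fig:main} and Theorem~\ref{thm:main}. In
particular, $\SNdp{S}{S}$ is
\begin{itemize}
\item $\cpi{1}{1}$-complete for a single rule over one binary symbol and one
  constant, even if each variable occurs exactly once on each side of the rule,
\item $\cpi{1}{1}$-complete for string rewriting systems of the form
  $\{\sa\sa\to\sa,\;L\to M\}$ with $L,M\in\{\sa,\sbb\}^*$, and
\item decidable for a single string rewrite rule.
\end{itemize}
In both hardness results one pair is enough. For single terms they hold for one
fixed system, so that the start term is the only input.

\begin{figure}[h!]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{1ex}
\begin{tabular}{|l|c|c|}
\hline
signature & one rule & $k\ge 2$ rules\\
\hline
monadic, at most one unary symbol & decidable & decidable\\
\hline
monadic, at least two unary symbols & decidable & $\cpi{1}{1}$-complete\\
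\hline
some symbol of arity at least two & $\cpi{1}{1}$-complete & $\cpi{1}{1}$-complete\\
\hline
\end{tabular}
\end{center}
\caption{The degree of $\SNdp{S}{S}$, both uniform and for single terms}
\label{fig:main}
\end{figure}

The theorem of~\cite{EGZ09} also appears in the journal version with
Simonsen~\cite{EGSZ11}, and Endrullis~\cite{End10} carried the analysis over to
infinitary rewriting. We know of no earlier $\cpi{1}{1}$-hardness result for
systems with few rules. Such systems have been studied mainly for termination
and reachability. Dauchet~\cite{Dau92} simulated Turing machines by one
left-linear rule, which duplicates variables. Matiyasevich and
S\'enizergues~\cite{MS05} proved termination and reachability undecidable for
three string rewrite rules; Kfoury's survey~\cite{Kfo26} asks for the exact
boundary in the number of rules for these and related problems. Termination and
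reachability are arithmetical, so results about them cannot give
$\cpi{1}{1}$-hardness. Our systems are in fact never terminating. The difficulty
is to control which of their infinite reductions keep returning to the root, and
to do so for arbitrary start terms.

We use three ideas from earlier work. From~\cite{EGZ09} we take the reduction
from well-foundedness, in which each element of a descending sequence is guessed
and then checked, so that a malformed start does no harm. The general link
between recurrence and the analytical hierarchy is due to Harel~\cite{Har86}.
Packing a whole program into one long rule, helped by short auxiliary rules,
goes back to Matiyasevich~\cite{Mat95,MS05}.

Our long rule is a \emph{stamp}. It tests only the two ends of a window and
overwrites the window with a fixed word. All information is stored in the
offsets at which copies of this word have been cut, and stamping acts on these
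offsets by a single linear equation (Section~\ref{sec:stamps}). We choose the
offsets so that the solutions of the equation simulate the automata of
Section~\ref{sec:sweep} (Section~\ref{sec:weights}). A stamp is then realized by
two string rules or by one term rule (Section~\ref{sec:hard}).

\section{Preliminaries}

\subsection*{Term rewriting}

We use the standard notions of term rewriting~\cite{Terese}. Signatures, terms
and TRSs are finite. A signature is \emph{monadic} if all its symbols have arity
at most one. A rule is \emph{linear} if no variable occurs twice on the same
side, and \emph{non-erasing} if both sides contain the same variables. A word
$f_1\cdots f_k$ of unary symbols stands for the term $f_1(\cdots f_k(x)\cdots)$.
Thus string rewriting systems are TRSs, and their root steps rewrite a prefix.

\begin{definition}\normalfont
Let $R$ and $S$ be TRSs and $t$ a term. We write $\SNdps{R}{S}{t}$ if every
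sequence from $t$ that consists of root steps of $R$ and arbitrary steps of $S$
contains only finitely many root steps of $R$. The dependency pair problem
$(R,S)$ is \emph{finite}, written $\SNdp{R}{S}$, if this holds for all $t$.
\end{definition}

We shall meet several rewrite relations in which some steps are called root
steps. For each of them, an object is \emph{recurrent} if it starts a rewrite
sequence with infinitely many root steps. So $\SNdp{S}{S}$ says that no term is
recurrent for $S$.

\subsection*{The analytical hierarchy}

A set is in $\cpi{1}{1}$ if it is defined by an arithmetical formula preceded by
one universal quantifier over functions $\nat\to\nat$. Hardness refers to
computable many-one reductions. For a relation $\succ$, an \emph{infinite
$\succ$-sequence} is a sequence $i_0\succ i_1\succ\cdots$.

\begin{lemma}\label{lem:known}
The following facts are known.
\begin{enumerate}[(i)]
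\item $\SNdp{R}{S}$ and $\SNdps{R}{S}{t}$ are in $\cpi{1}{1}$.
\item There are relations $\succ_\nu$ on $\nat$, decidable uniformly in $\nu$,
  such that the set of $\nu$ for which $\succ_\nu$ is well-founded is
  $\cpi{1}{1}$-complete.
\item There is a decidable relation $\succ$ on $\nat$ such that the set of
  numbers that start no infinite $\succ$-sequence is $\cpi{1}{1}$-complete.
\end{enumerate}
\end{lemma}

Item (i) is proved in~\cite{EGZ09}. Items (ii) and (iii) are forms of Kleene's
normal form theorem~\cite{Rog67}: for every $\cpi{1}{1}$ set there are uniformly
decidable trees such that $\nu$ is in the set if and only if the $\nu$-th tree
has no infinite path. Take for $\succ_\nu$ the parent--child relation of the
$\nu$-th tree, and for $\succ$ the disjoint union of these relations.

\section{Sweeping Automata}\label{sec:sweep}

We first express well-foundedness by an automaton that repeatedly rewrites a row
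of letters from right to left. Between two sweeps any number of new cells $\new$
may be added to the row.

\begin{definition}\normalfont\label{def:sweep}
A \emph{sweeping automaton} consists of disjoint finite sets $A$ of letters and
$Q$ of states, neither containing $\lend$ or $\new$, an initial state $q_0\in
Q$, and a set $\Theta$ of string rules of the forms
\[
  c\,q\to q'\,c' \quad (c\in A\cup\{\new\},\ q'\in Q\setminus\{q_0,q\})
  \qquad\text{and}\qquad
  \lend\, q\to\lend\, c',
\]
where $q\in Q$ and $c'\in A$. We say that such a rule \emph{writes} $c'$. A
\emph{row} is a word over $A\cup\{\new\}$. For a row $u$, a word $v\in A^+$ and
$k\ge0$ we write $u\Rightarrow v\,\new^k$ if $\lend\,u\,q_0\to_\Theta^*\lend\,v$.
\end{definition}

View a pair of words of equal length as a word of pairs of letters. Let $K$ be a
regular set of pairs $(\lend u,v)$, with $u$ a row and $v\in A^+$. Then we can
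construct a sweeping automaton such that $\lend uq_0\to_\Theta^*\lend v$ if and
only if $(\lend u,v)\in K$. Indeed, take a finite automaton for the reversal of
$K$. After adding a parity bit and a fresh initial state, it has no transition
from a state to itself or into $q_0$. A transition from $q$ to $q'$ on $(c,c')$
with $c\ne\lend$ gives the rule $cq\to q'c'$. A transition from $q$ to an
accepting state on $(\lend,c')$ gives $\lend q\to\lend c'$.

\begin{lemma}\label{lem:sweep}
From a decision procedure for a relation $\succ$ on $\nat$ we can compute a
sweeping automaton and, for each $i\in\nat$, a row $u_i$, such that:
\begin{enumerate}[(i)]
\item $u_i$ starts an infinite $\Rightarrow$-sequence if and only if $i$ starts
  an infinite $\succ$-sequence;
\item if there is an infinite $\Rightarrow$-sequence, then there is an infinite
  $\succ$-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
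We use a nondeterministic Turing machine with a one-way infinite tape and a
distinguished state $\msf{chk}$. Let $C_i$ be the configuration in state
$\msf{chk}$ with $i$ in unary on the tape and the head on the first cell. From
$C_i$ the machine guesses a number $i'$ and decides whether $i\succ i'$. If so,
it cleans the tape and enters $C_{i'}$, and otherwise it halts. It enters
$\msf{chk}$ in no other way.

A \emph{frame} describes a configuration by an initial part of the tape that
contains the head and all non-blank cells. It has one letter per cell, which
records the tape symbol, the state if the head is there, and a flag \emph{fresh}
or \emph{used}. Let $A$ consist of these letters and a letter $\$$. Let $K$
consist of the pairs
\[
  (\,\lend\,\$^{l}\,F\,\new^k,\ \ \$^{l+1}\,F'\,),
\]
where $F$ and $F'$ are frames of configurations $C$ and $C'$, $|F'|=|F|+k$, and
one of the following holds:
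\begin{enumerate}[(a)]
\item $k=0$; exactly one flag changes, from fresh to used; and either $C'=C$, or
  $C$ is not in state $\msf{chk}$ and $C'$ is a successor of $C$;
\item $C=C_i$ for some $i$, and $C'$ is a successor of $C$.
\end{enumerate}
The set $K$ is regular, so it defines a sweeping automaton. Let $u_i$ be the
shortest frame of $C_i$ with all flags fresh.

Sweeps of type (a) decrease the number of fresh flags. Hence an infinite
$\Rightarrow$-sequence contains infinitely many sweeps of type (b). If two
consecutive ones start in $C_i$ and $C_{i'}$, then $i\succ i'$. If the sequence
starts at $u_i$, then the first one starts in $C_i$. This proves (ii) and one
direction of (i).

Conversely, let $i=i_0\succ i_1\succ\cdots$. Begin with a sweep of type (a) that
leaves $C_i$ unchanged. Suppose a sweep has just written a frame of $C_{i_l}$,
and let $k$ be the length of a computation from $C_{i_l}$ to $C_{i_{l+1}}$.
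Append $\new^k$. Perform the first step of the computation by a sweep of type
(b) that makes all flags fresh. There are now enough cells and enough fresh
flags to perform the other $k-1$ steps by sweeps of type (a). \qed
\end{proof}

\section{Stamps and Their Traces}\label{sec:stamps}

A stamp is a string rule with wildcards. To analyse it, we name each letter of
its right-hand side by its position. An extra letter $*$ stands for arbitrary
material in the start word.

\begin{definition}\normalfont\label{def:stamp}
A \emph{stamp} consists of integers $m,\delta>0$ with $n:=m-\delta\ge6$, and
sets $X,Y\subseteq\{1,\ldots,m-2\}$ of \emph{weights}, such that
\[
  \delta\notin Y \qquad\text{and}\qquad
  x+y\notin\{\delta,\,m-1,\,m\}\quad\text{for all }x\in X,\ y\in Y.
\]
A number $i\in\{0,\ldots,m-1\}$ is \emph{opening} if $i\in X\cup\{0\}$, and
\emph{closing} if $m-1-i\in Y$. The letter $*$ is both opening and closing. A
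\emph{redex} in a word over $\{0,\ldots,m-1,*\}$ is a factor of length $n$ whose
first letter is opening and whose last letter is closing. A \emph{stamp step}
replaces a redex by the word $0\,1\cdots(m-1)$. It is a \emph{root step} if the
redex is a prefix.
\end{definition}

No number is both opening and closing, and $m-1$ is neither. We regard $X$ and
$Y$ as disjoint alphabets, tagging their elements if necessary.

\begin{definition}\normalfont
A pair of adjacent letters is
\begin{itemize}
\item \emph{smooth} if it has the form $(i,\,i+1)$,
\item a \emph{junction with label $x\in X$} if it is $(x-1,\,0)$,
\item a \emph{junction with label $y\in Y$} if it is $(m-1,\,m-y)$,
\end{itemize}
and \emph{faulty} otherwise. In particular, a pair containing $*$ is faulty. A
word is \emph{tidy} if it begins with $0$, ends with $m-1$ and has no faulty
pair. Its \emph{trace} is the sequence of labels of its junctions. A word over
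$X\cup Y$ is \emph{admissible} if $x+y>m$ for each of its factors $yx$ with
$y\in Y$ and $x\in X$.
\end{definition}

The junctions cut a tidy word into runs of consecutive numbers. A run begins
with $m-y$ if it follows a label $y\in Y$, and with $0$ otherwise. It ends with
$x-1$ if it precedes a label $x\in X$, and with $m-1$ otherwise. Runs must be
non-empty. Hence taking the trace is a bijection from tidy words to admissible
words.

\begin{lemma}\label{lem:ends}
Consider a stamp step, and a pair that crosses an end of its redex and is not
faulty.
\begin{enumerate}[(i)]
\item If it crosses the left end and the redex begins with $0$, then it is a
  junction with label in $X$, and the step leaves it unchanged.
\item If it crosses the left end and the redex begins with $x\in X$, then it is
  smooth and becomes a junction with label $x$.
\item If it crosses the right end and the redex ends with $m-1-y$, then it is
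  smooth and becomes a junction with label $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only junctions with label in $X$ end in $0$, which gives (i). In (ii) the pair
is not a junction, because $x\ne0$ and $x\ne m-y$ for all $y\in Y$. In (iii) it
is not a junction, because $y\ne0$ and $m-1-y\ne x-1$ for all $x\in X$. So these
pairs are smooth, and they become $(x-1,0)$ and $(m-1,m-y)$. \qed
\end{proof}

It follows that stamp steps preserve tidiness. The next lemma lets us ignore all
other words.

\begin{lemma}\label{lem:tidy}
If some word is recurrent, then some tidy word is recurrent.
\end{lemma}

\begin{proof}
Take a sequence with infinitely many root steps. By Lemma~\ref{lem:ends} the
number of faulty pairs never increases, so it is eventually constant. From then
on no redex contains a faulty pair, and a faulty pair crossing an end of a redex
stays faulty. Choose a moment after a root step in this final part, and let $w$
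be the longest prefix without faulty pairs. It begins with $0$. No later redex
crosses the boundary between this prefix and the rest of the word, and all root
steps take place in the prefix. So $w$ is recurrent.

If one of the steps from $w$ rewrites the last letter, then its result is tidy
and recurrent. Otherwise, extend $w$ by consecutive numbers up to $m-1$. The
extended word is tidy and admits the same steps. \qed
\end{proof}

On traces, stamping is governed by one equation.

\begin{lemma}\label{lem:trace}
The stamp steps between tidy words correspond exactly to the following steps
between admissible words, where $k\ge1$, $g_1,\ldots,g_k\in X\cup Y$, $x\in X$
and $y\in Y$:
\begin{align*}
\text{\rm(A)}\quad & \alpha\,g_1\cdots g_k\,\beta\to\alpha\,x\,y\,\beta
  &&\text{if } g_1+\cdots+g_k+\delta=x+y,\\
\text{\rm(B)}\quad & \alpha\,g_1\cdots g_k\,\beta\to\alpha\,y\,\beta
  &&\text{if } g_1+\cdots+g_k+\delta=y\\
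  &&&\text{and $\alpha$ is empty or ends in $X$}.
\end{align*}
These are subject to two side conditions: if $g_k\in Y$ then $y<g_k$, and in
{\rm(A)}, if $g_1\in X$ then $x<g_1$. Root steps correspond to steps {\rm(B)}
with empty $\alpha$.
\end{lemma}

\begin{proof}
Consider a factor of a tidy word that begins with $x\in X\cup\{0\}$, ends with
$m-1-y$, and contains junctions with labels $g_1,\ldots,g_k$. From left to
right, the letter increases by $1$ at a smooth pair and by $1-g$ at a junction
with label $g$. So the factor has length $n$ if and only if
\[
  m-1-y=x+(n-1)-(g_1+\cdots+g_k),
\]
that is, $g_1+\cdots+g_k+\delta=x+y$. Since $x+y\ne\delta$, a redex has $k\ge1$.
The side conditions hold because $x$ occurs in the run before $g_1$, and $m-1-y$
occurs in the run after $g_k$. By Lemma~\ref{lem:ends} the step has the form (A)
if $x\ne0$ and the form (B) if $x=0$.

Conversely, take a step (A) between admissible words. By the side condition, $x$
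is at most the last number of the run before $g_1$. It is at least the first
number of this run: if $\alpha$ ends in $y'\in Y$, then $y'x$ is a factor of the
admissible result, so $x>m-y'$. Hence $x$ occurs in the run. Symmetrically,
$m-1-y$ occurs in the run after $g_k$. By the equation, the factor between these
two occurrences is a redex. For (B) the argument is the same, since the
condition on $\alpha$ says that the run before $g_1$ begins with $0$. \qed
\end{proof}

\section{Simulating Sweeps by a Stamp}\label{sec:weights}

Fix a sweeping automaton. We construct a stamp in which weights from $Y$ act as
tape symbols, and weights from $X$ act as heads moving to the left.

The equation of Lemma~\ref{lem:trace} is a conservation law, which the rules of
the automaton need not respect. Each simulated rule therefore leaves its
imbalance on the tape as a \emph{padding} symbol. Later heads must be able to
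cross padding, but must not be able to skip any other symbol. To arrange this we
first define the weights as formal vectors.

\begin{definition}\normalfont
Let $\Gamma_0=A\cup(\Theta\times\zz_3)$ and $\Gamma=\Gamma_0\cup\{\lend,\new\}$.
The elements of $\Gamma$ are called \emph{tiles}. A tile $(\theta,i)$
\emph{shows} the letter written by $\theta$ and has \emph{age}
$\chi(\theta,i)=i$. Every other tile shows itself and has age $0$. A \emph{move}
is a quadruple $\tau=(\sigma,q,a,\sigma')$ such that, for some rule
$\theta=(cq\to ac')$ in $\Theta$, the tile $\sigma$ shows $c$ and
$\sigma'=(\theta,\chi(\sigma)-1)$. Here $a\in Q\cup\{\lend\}$.

We work in the free abelian group with basis $\Gamma\cup Q\cup\{d,e,h\}$, where
$d,e,h$ are new. For each move $\tau$ put
\[
  j_\tau=\sigma+q-a-\sigma',
\]
and let $J$ consist of all $j_\tau$ together with $e$ and $-e$. Let $\pi$ be the
projection onto the coordinates in $\Gamma_0\cup\{e\}$.
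\end{definition}

Below, $j,j'$ range over $J$, the \emph{paddings} $p,p'$ over $J\cup\{0\}$, and
$\sigma,\sigma'$ over $\Gamma$.

\begin{lemma}\label{lem:pad}
\begin{enumerate}[(i)]
\item The map $\pi$ is injective on $J\cup\{0\}$, and $\pi(j)$ is never a tile.
\item If $\pi(p)=\pi(j)+\pi(p')$, then $p=j+p'$.
\item If $\pi(j')=\pi(j)+\pi(\sigma)$, then $j'=j$.
\item Let $c\in Q\cup\{\lend,\new\}$ and $a\in Q\cup\{\lend\}$. If
  $\sigma+c-a-\sigma'\in J$, then $(\sigma,c,a,\sigma')$ is a move.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a move $\tau=(\sigma,q,a,\sigma')$ we have
$\pi(j_\tau)=\pi(\sigma)-\sigma'$, and $\sigma\ne\sigma'$ because their ages
differ. So $\sigma'$ is the only negative coordinate. It determines the rule
$\theta$, hence $q$, $a$ and the letter shown by $\sigma$. If this letter is
$\lend$ or $\new$, it is $\sigma$ itself, and otherwise $\sigma=\pi(\sigma)$.
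Thus $\pi(j_\tau)$ determines $\tau$, and it is neither a tile nor one of
$0,e,-e$.

(ii) Extend $\chi$ to a homomorphism into $\zz_3$ that vanishes on $Q$ and on
$d,e,h$. Then $\chi\circ\pi=\chi$. Moreover, $\chi$ is $1$ on every $j_\tau$ and
$0$ on $0,e,-e$. Suppose $j$ is some $j_\tau$. Then $\chi(p)=1+\chi(p')$ forces
$\chi(p)=1$ and $\chi(p')=0$. Comparing the coefficients of $e$ gives $p'=0$, so
$p=j$ by (i). Suppose $j=\pm e$. Then one of $p,p'$ is $\pm e$, and
$\chi(p)=\chi(p')$. So both lie in $\{0,e,-e\}$, where $\pi$ is the identity.

(iii) The coefficients of $e$ in $j$ and $j'$ agree, which settles the case
where one of them is $\pm e$. Otherwise the negative coordinate of $\pi(j')$ is
also negative in $\pi(j)$, so the two moves come from the same rule. Then
$\pi(j)$ and $\pi(j')$ have the same sum of coefficients. Hence $\pi(\sigma)=0$,
and (i) applies.

(iv) The vector does not involve $e$, so it equals $\sigma_1+q_1-a_1-\sigma_1'$
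for some move $(\sigma_1,q_1,a_1,\sigma_1')$. As $q_1\ne a_1$, the coefficient
of $q_1$ is $1$, so $c=q_1$. The coefficient of $\sigma_1'$ is $-1$, so
$\sigma'=\sigma_1'$. This leaves $\sigma-a=\sigma_1-a_1$. If this vector is not
zero, then $\sigma=\sigma_1$ and $a=a_1$. If it is zero, all four symbols lie in
$\Gamma\cap(Q\cup\{\lend\})=\{\lend\}$. \qed
\end{proof}

The weights are listed in Figure~\ref{fig:weights}. For a vector, $\mu$ denotes
the coefficient of $d$, and $s$ the sum of the coefficients in $\Gamma\cup Q$.
Only $V_b$ and $G$ involve $h$. By Lemma~\ref{lem:pad}(i), different names
denote different vectors.

\begin{figure}[h!]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{1ex}
\begin{tabular}{|c|l|l|c|r|}
\hline
 & weight & range & $\mu$ & $s$\\
\hline
 & $\hd{a}=d+a$ & $a\in Q\cup\{\lend,\new\}$ & $1$ & $1$\\
$X$ & $\hd{a,j}=2d+a+j$ & $a\in(Q\setminus\{q_0\})\cup\{\lend\}$, \ $j\in J$ & $2$ & $1$\\
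 & $V_b=2d+h+b$ & $b\in\{q_0,\new\}$ & $2$ & $1$\\
\hline
 & $[\sigma]=2d+\sigma$ & $\sigma\in\Gamma$ & $2$ & $1$\\
$Y$ & $[p]=2d+p$ & $p\in J\cup\{0\}$ & $2$ & $0$\\
 & $G=2d+h$ & & $2$ & $0$\\
 & $D_b=d-b$ & $b\in\{q_0,\new\}$ & $1$ & $-1$\\
\hline
\end{tabular}
\end{center}
\caption{The weights}
\label{fig:weights}
\end{figure}

\begin{definition}\normalfont\label{def:values}
List the $N$ basis vectors other than $d$, beginning with $\new$ and $\lend$.
Give $\new$ the value $-100$, give $\lend$ the value $-100^2$, and give the
$i$-th vector the value $100^i$ for $3\le i\le N$. Give $d$ the value
$\delta=100^{N+2}$, and extend additively. The \emph{stamp of the automaton}
consists of $m=5\delta/2$, the number $\delta$, and the values of the vectors in
Figure~\ref{fig:weights}.
\end{definition}

Each weight is $\mu d$ plus a signed sum of at most five other basis vectors, so
its value is within $\delta/100$ of $\mu\delta$. Also, the value of $D_b$ is not
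$\delta$. Hence the conditions of Definition~\ref{def:stamp} hold. We use three
further consequences.
\begin{itemize}
\item A word is admissible if and only if it has no factor $D_b\hd{a}$.
\item The values satisfy $\lend<\new<0<q$ for all $q\in Q$.
\item An equation from Lemma~\ref{lem:trace} holds for the values if and only if
  it holds for the vectors, with $d$ in place of $\delta$. Indeed, the equation
  between values forces $k\le3$. The difference of its two sides is then a
  vector with coefficients of absolute value at most $25$, and such a vector has
  value $0$ only if it is zero. For the same reason distinct weights have
  distinct values.
\end{itemize}

We can now list all steps. Steps (6) and (7) are not needed for the simulation,
but will do no harm.

\begin{lemma}\label{lem:steps}
The steps between admissible words are exactly the following replacements,
wherever the weights involved exist:
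\begin{align*}
&(1)\quad [\sigma]\,\hd{q}\to\hd{a,j_\tau}\,[\sigma']
   &&\text{for a move }\tau=(\sigma,q,a,\sigma'),\\
&(2)\quad [p]\,\hd{a}\to\hd{a,j}\,[p'] &&\text{if }p=j+p',\\
&(3)\quad \hd{a,j}\to\hd{a}\,[j],\\
&(4)\quad G\to V_b\,D_b,\\
&(5)\quad V_b\to\hd{b}\,G,\\
&(6)\quad G\,\hd{b}\to V_b\,[0],\\
&(7)\quad \hd{\new}\,\hd{\lend}\to\hd{\lend}\,[\new],\\
&(8)\quad \hd{a}\to[a]
   &&\text{for $a\in\{\lend,\new\}$, at the left end}\\
   &&&\text{or directly after a letter from $X$}.
\end{align*}
The root steps are the steps {\rm(8)} at the left end.
\end{lemma}

\begin{proof}
By inspection, (1)--(7) are steps (A) and (8) is a step (B), and the side
conditions hold. Conversely, consider a step with left-hand side $g_1\cdots
g_k$. Put $\bar\mu=\sum_i\mu(g_i)$ and $\bar s=\sum_i s(g_i)$.

In a step (B) we have $\bar\mu=\mu(y)-1$ and $\bar s=s(y)$. So $\mu(y)=2$,
$k=1$, $\mu(g_1)=1$ and $s(g_1)\ge0$. Hence $g_1=\hd{a}$ and $y=2d+a$, which is
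(8).

In a step (A) we have
\[
  \bar\mu=\mu(x)+\mu(y)-1 \qquad\text{and}\qquad \bar s=1+s(y).
\]
We distinguish three cases. In each of them, $s$ and the coefficient of $h$
determine the possible forms of $x$ and $y$.

\smallskip\noindent\emph{Case 1: $y=D_b$.}
Then $\bar\mu=\mu(x)$ and $\bar s=0$. Weights with $\mu=1$ have $s=\pm1$, so
$\mu(x)=2$ and the left-hand side is one of $G$, $[p]$, $\hd{c}D_{b'}$ and
$D_{b'}\hd{c}$. The first gives (4). The third violates $x<g_1$, and the fourth
is not admissible. For $[p]$ we get $x=\hd{a,j}$ and $p=a+j-b$.
Lemma~\ref{lem:pad}(i) gives $p=j$, so $a=b\in\{q_0,\new\}$. But then $\hd{a,j}$
is not a weight.

\smallskip\noindent\emph{Case 2: $\mu(y)=2$ and $x=\hd{a}$.}
Then $\bar\mu=2$ and $\bar s\ge1$, which leaves four left-hand sides.
\begin{itemize}
\item $V_b$. Then $y=G$ and $a=b$, which is (5).
\item $\hd{c,j}$. Then $y=[p]$ and $c+j=a+p$. By Lemma~\ref{lem:pad}(i) we have
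  $p=j$ and $a=c$, which is (3).
\item $[\sigma]$. Then $y=[p]$ and $\sigma=a+p$. By Lemma~\ref{lem:pad}(i) we
  have $p=0$, so $\sigma=a\in\{\lend,\new\}$. As $\sigma$ has negative value,
  this violates $y<g_k$.
\item $\hd{c}\hd{c'}$. Then $y=[\sigma]$ and $c+c'=a+\sigma$. The side condition
  gives $a<c$, so $a=c'$ and $c=\sigma\in\{\lend,\new\}$. Now $a<c$ forces
  $c=\new$ and $a=\lend$, which is (7).
\end{itemize}

\noindent\emph{Case 3: $\mu(y)=2$ and $\mu(x)=2$.}
Then $\bar\mu=3$ and $\bar s\ge1$. The side condition $x<g_1$ excludes
$g_1=\hd{c}$. If $g_1=D_b$, then $g_2$ is not of the form $\hd{c}$ by
admissibility, and $\bar s\le0$ follows. So $\mu(g_1)=2$ and $k=2$. Since $\bar
s\ge1$, we have $g_2=\hd{c}$ for some $c$, and therefore $s(y)=s(g_1)$.
\begin{itemize}
\item $g_1=[\sigma]$. Then $x=\hd{a,j}$, $y=[\sigma']$ and
  $j=\sigma+c-a-\sigma'$. By Lemma~\ref{lem:pad}(iv) this is (1).
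\item $g_1=[p]$. Then $x=\hd{a,j}$, $y=[p']$ and $p+c=a+j+p'$. By
  Lemma~\ref{lem:pad}(ii) we have $p=j+p'$ and $a=c$, which is (2).
\item $g_1=G$. If $y=G$, then $x=\hd{a,j}$ and $c=a+j$, contradicting
  $\pi(j)\ne0$. Otherwise $x=V_b$, $y=[p]$ and $c=b+p$. Then $p=0$ and $c=b$,
  which is (6).
\item $g_1\in X$. Then $y=[\sigma]$. Either $g_1=V_b$ and $x=V_a$, or
  $g_1=\hd{b,j'}$ and $x=\hd{a,j}$. In the second situation $j'=j$ by
  Lemma~\ref{lem:pad}(iii). So in both we have $b+c=a+\sigma$, and $a<b$ by the
  side condition. As in Case~2, this forces $b=\new$ and $a=\lend$. But neither
  $V_\lend$ nor $\hd{\new,j'}$ is a weight. \qed
\end{itemize}
\end{proof}

For a row $u=c_1\cdots c_l$ let $w_u$ be the tidy word with trace
$[\lend][c_1]\cdots[c_l]\hd{q_0}G$.

\begin{proposition}\label{prop:sim}
For the stamp of a sweeping automaton:
\begin{enumerate}[(i)]
\item $w_u$ is recurrent if and only if $u$ starts an infinite
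  $\Rightarrow$-sequence;
\item if some word is recurrent, then there is an infinite
  $\Rightarrow$-sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
We first simulate sweeps. Say that a trace \emph{represents} $u$ if it has the
form $[\lend]\,\alpha\,\hd{q_0}\,G\,\beta$, where $\beta$ consists of letters
$D_b$, and $\alpha$ consists of tiles and paddings, does not end in a padding,
and has tiles that show $u$. The trace of $w_u$ represents $u$.

Let $u\Rightarrow v\new^k$, and start from a trace that represents $u$. Apply
(4) and (5) $k$ times to put $\hd{\new}^k$ between $\hd{q_0}$ and $G$. Turn
these letters into $[\new]^k$ by (8), from right to left. Now move the head
$\hd{q_0}$ to the left, following the reduction $\lend uq_0\to_\Theta^*\lend v$.
It crosses a tile by (1) and (3). It crosses a padding by (2) and (3), using
$j=j+0$ or $0=e+(-e)$; its state is then no longer $q_0$, so the required
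weights exist. After crossing $[\lend]$ it has become $\hd{\lend}$ at the left
end, and a root step turns it into $[\lend]$. Finally, (4) and (5) produce a new
head $\hd{q_0}$. The resulting trace represents $v\new^k$. All words on the way
are admissible, since the letters $D_b$ form a suffix. This proves the `if' part
of (i).

For the rest, by Lemma~\ref{lem:tidy} it suffices to consider a sequence of
traces with infinitely many root steps. After a root step the first letter is
$[\lend]$ or $[\new]$, and only (1) can change it. In the case of $[\new]$ it
can only become $\hd{q,j}$ and then $\hd{q}$ with $q\in Q$, after which it never
changes. As further root steps occur, every root step produces $[\lend]$ and is
later followed by a step (1) that rewrites this letter.

We project traces to words over $A\cup Q\cup\{\lend,\new\}$. Delete the first
letter of the form $G$, $V_b$ or $D_b$, if there is one, and everything after
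it. Delete all paddings. Replace each tile by the letter it shows, and replace
$\hd{a}$ and $\hd{a,j}$ by $a$. By Lemma~\ref{lem:steps}, each step either
leaves the projection unchanged or does one of the following:
\begin{itemize}
\item applies a rule of $\Theta$,
\item appends $q_0$ or $\new$ at the right end, or
\item replaces $\new\,\lend$ by $\lend\,\new$.
\end{itemize}
From the first root step on, the projection begins with $\lend$, and rules
$\lend q\to\lend c'$ are applied at its left end infinitely often.

Call the occurrences of states \emph{heads}. Heads keep their order, never pass
a $\lend$, and disappear only on meeting one. Occurrences of $\lend$ are neither
created nor destroyed. If there were a second $\lend$, only the finitely many
heads to its left could reach the first one. So there is none, and
$\new\lend\to\lend\new$ is never applied. Infinitely many heads disappear at the
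left end, and they do so in order. Hence every head does.

Let $H_0$ be a head that is appended at some moment, and let $H_1,H_2,\ldots$ be
the heads appended after it. Each $H_i$ starts in state $q_0$, crosses a row
$r_i$ and writes a word $v_i$, with $\lend r_iq_0\to_\Theta^*\lend v_i$. The
letters that $H_{i+1}$ crosses are those written by $H_i$ and those appended
between the two heads. So $r_{i+1}=v_i\new^{k_i}$ for some $k_i$, and
$r_0\Rightarrow r_1\Rightarrow\cdots$. This proves (ii). If the sequence starts
at $w_u$, the first projection is $\lend uq_0$. We then take its head as $H_0$
and obtain $r_0=u$, which completes (i). \qed
\end{proof}

\section{Dependency Pair Problems with One or Two Rules}\label{sec:hard}

It remains to implement the wildcards of a stamp. In strings we use a second
rule that removes unwanted marks, and in terms we use variables.

\begin{definition}\normalfont
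Let $S$ be a TRS and $\rho\in S$. We say that $(\rho,S)$ \emph{realizes} a stamp
if there is a computable map $w\mapsto\code{w}$ from words over
$\{0,\ldots,m-1\}$ to terms such that:
\begin{enumerate}[(R1)]
\item if $w$ is recurrent, then $\code{w}$ starts an $S$-reduction with
  infinitely many root steps, all of which use $\rho$;
\item if $\code{w}$ is recurrent for $S$, then $w$ is recurrent;
\item if some term is recurrent for $S$, then some word is recurrent.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:string}
Let the signature contain unary symbols $\sa$ and $\sbb$. From a stamp we can
compute $L,M\in\{\sa,\sbb\}^*$ such that the rule $L\to M$ and the system
$\{\sa\sa\to\sa,\ L\to M\}$ realize it.
\end{lemma}

\begin{proof}
A \emph{cell} is a word in $\sa^+\sbb\,\sa^+\sbb\sbb$. It is \emph{open} if its
first block of $\sa$'s has length at least two, and \emph{closed} if its second
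block has. Put
\[
  E_i=\begin{cases}
    \sa\sa\sbb\sa\sbb\sbb &\text{if $i$ is opening,}\\
    \sa\sbb\sa\sa\sbb\sbb &\text{if $i$ is closing,}\\
    \sa\sbb\sa\sbb\sbb &\text{otherwise,}
  \end{cases}
  \qquad
  \begin{aligned}
  L&=\sa\sa\sbb\sa\sbb\sbb\;(\sa\sbb\sa\sbb\sbb)^{n-2}\;\sa\sbb\sa\sa\sbb\sbb,\\
  M&=E_0E_1\cdots E_{m-1},
  \end{aligned}
\]
and $\code{i_1\cdots i_N}=E_{i_1}\cdots E_{i_N}$. To simulate a stamp step, use
$\sa\sa\to\sa$ to turn the $n-2$ inner cells of the redex into
$\sa\sbb\sa\sbb\sbb$, and then apply $L\to M$. This gives (R1).

Every term can be written uniquely as a sequence of cells $F_1\cdots F_N$,
followed by a remainder that does not begin with a cell. Say that it \emph{fits}
the word $i_1\cdots i_N$ if $i_l$ is opening whenever $F_l$ is open, and closing
whenever $F_l$ is closed. Then $\code{w}$ fits $w$, and every term fits a word
$*^N$. Consider a step from a term that fits $w$.
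\begin{itemize}
\item A step $\sa\sa\to\sa$ does not change the division into cells and
  remainder, and the result still fits $w$.
\item Suppose $L\to M$ is applied inside the remainder. Both $L$ and $M$ begin
  with $\sa\sa\sbb\sa\sbb\sbb$, so the step changes nothing up to and including
  the first occurrence of $\sbb\sbb$. Hence the remainder still does not begin
  with a cell, and the result fits $w$.
\item Suppose the occurrence of $L$ starts in $F_l$. As $L$ begins with
  $\sa\sa\sbb\sa$, it starts in the first block of $F_l$. So it covers the cells
  $F_l,\ldots,F_{l+n-1}$, apart from surplus letters $\sa$ at the front. The
  first of these cells is open and the last is closed. Thus $i_l\cdots
  i_{l+n-1}$ is a redex of $w$, and the new term fits the result of this stamp
  step. The surplus letters join $E_0$, which is allowed since $0$ is opening.
\end{itemize}
No step increases the number of leading $\sa$'s, and a root step with
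$\sa\sa\to\sa$ decreases it. So a reduction with infinitely many root steps has
infinitely many root steps with $L\to M$, and these give root steps of the
stamp. Hence a word is recurrent if a recurrent term fits it. This gives (R2)
and (R3). \qed
\end{proof}

\begin{lemma}\label{lem:term}
Let the signature contain a symbol $f$ of arity at least two. From a stamp we
can compute a rule $\rho$ such that $(\rho,\{\rho\})$ realizes it. If the
signature contains a constant, then $\rho$ is linear and non-erasing.
\end{lemma}

\begin{proof}
Let $z$ be a constant if there is one, and a variable otherwise. Write $t\cdot
t'$ for $f(t,t',z,\ldots,z)$, associating to the right. Put
\[
  \msf{op}=z\cdot z,\qquad
  \msf{cl}=(z\cdot z)\cdot z,\qquad
  \msf{pl}(t)=((z\cdot t)\cdot z)\cdot z.
\]
Let $t_i$ be $\msf{op}$ if $i$ is opening, $\msf{cl}$ if $i$ is closing, and
$\msf{pl}(z)$ otherwise. The rule $\rho$ is
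\[
  \msf{op}\cdot x_1\cdots x_{n-2}\cdot\msf{cl}\cdot x
  \;\to\;
  t_0\cdots t_{m-2}\cdot\msf{pl}(x_1\cdots x_{n-2})\cdot x .
\]
If $z$ is a constant, each variable occurs exactly once on each side. Put
$\code{i_1\cdots i_N}=t_{i_1}\cdots t_{i_N}\cdot z$. Consider the terms
$s_1\cdots s_N\cdot z$ in which $s_l=\msf{op}$ whenever $i_l$ is opening and
$s_l=\msf{cl}$ whenever $i_l$ is closing. Since $m-1$ is neither, each stamp
step is simulated on such terms by one step of $\rho$. This gives (R1).

For the converse we need that rewriting inside an entry $s_l$ cannot create a
mark. Define $\lambda(f(r_1,\ldots))=1+\lambda(r_1)$, and $\lambda(t)=0$ if the
root of $t$ is not $f$. For terms with root $f$ define
$\kappa(f(r_1,r_2,\ldots))=\lambda(r_1)-\lambda(r_2)$. On all instances of
$\msf{op}$, $\msf{cl}$ and $\msf{pl}(t)$, the value of $\kappa$ is $0$, $1$ and
$2$, respectively. Both sides of $\rho$ have first argument $\msf{op}$, so every
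step preserves $\lambda$. Hence steps below the root preserve $\kappa$. A root
step with substitution $\xi$ gives a term with
$\kappa=\lambda(z\xi)-\lambda(t_1\xi)<0$. So a reduct of $t$ has
$\kappa\in\{0,1\}$ only if $t$ has the same value of $\kappa$.

Every term has a unique \emph{spine}: starting at the root, follow second
arguments as long as the symbol is $f$. Let $s_1,\ldots,s_N$ be the first
arguments along the spine. Say that the term \emph{fits} $i_1\cdots i_N$ if
$i_l$ is opening whenever $\kappa(s_l)=0$, and closing whenever $\kappa(s_l)=1$.
Again $\code{w}$ fits $w$, and every term fits a word $*^N$. A step off the
spine leaves $N$ unchanged and preserves fitting. A step at the $l$-th spine
position requires $\kappa(s_l)=0$ and $\kappa(s_{l+n-1})=1$, and its result fits
the result of the stamp step on $i_l\cdots i_{l+n-1}$. Root steps correspond to
root steps. This gives (R2) and (R3). \qed
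\end{proof}

We now put the reductions together.

\begin{theorem}\label{thm:hard}
Consider either of the following classes of systems $S$ with a distinguished
rule $\rho$.
\begin{enumerate}[(i)]
\item $S=\{\rho\}$, over a fixed signature with a symbol of arity at least two.
  If the signature has a constant, $\rho$ may be required to be linear and
  non-erasing.
\item $S=\{\sa\sa\to\sa,\ \rho\}$ with $\rho$ a string rule over $\{\sa,\sbb\}$,
  over a fixed signature containing the unary symbols $\sa$ and $\sbb$.
\end{enumerate}
Let $R=S$ or $R=\{\rho\}$. Then $\SNdp{R}{S}$ is $\cpi{1}{1}$-complete on this
class. Moreover, the class contains a fixed system $S$ for which $\{\,t\mid
\SNdps{R}{S}{t}\,\}$ is $\cpi{1}{1}$-complete.
\end{theorem}

\begin{proof}
For hardness, start from a decision procedure for a relation $\succ$. Compute
the sweeping automaton of Lemma~\ref{lem:sweep}, its stamp, and a realization
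$(\rho,S)$ by Lemma~\ref{lem:string} or Lemma~\ref{lem:term}. Put
$r_i=\code{w_{u_i}}$. By Lemma~\ref{lem:sweep}(i),
Proposition~\ref{prop:sim}(i), (R1) and (R2), for both choices of $R$ we have
\[
  \SNdps{R}{S}{r_i}\iff i\text{ starts no infinite $\succ$-sequence}.
\]
If $\SNdps{R}{S}{t}$ fails for any term $t$, then $t$ is recurrent for $S$. By
(R3), Proposition~\ref{prop:sim}(ii) and Lemma~\ref{lem:sweep}(ii), the relation
$\succ$ is then not well-founded. Together these give
\[
  \SNdp{R}{S}\iff{\succ}\text{ is well-founded}.
\]
The relations of Lemma~\ref{lem:known}(ii) now give hardness of the uniform
property. The single relation of Lemma~\ref{lem:known}(iii) gives the fixed
system. Membership in $\cpi{1}{1}$ is Lemma~\ref{lem:known}(i). \qed
\end{proof}

\begin{remark}
The pair can be taken to be a dependency pair of $S$ in the sense
of~\cite{AG00}. Both sides of $\rho$ have the same root symbol, and marking it
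gives such a pair $\rho^\sharp$. The reductions in (R1) use only $\rho$ at the
root, so marking their roots gives chains of $\rho^\sharp$. Conversely, removing
all marks turns an infinite chain into an $S$-reduction with infinitely many
root steps. So the theorem also holds for $R=\{\rho^\sharp\}$.
\end{remark}

\section{Decidable Cases and the Classification}

We show that neither the number of rules nor the signature in
Theorem~\ref{thm:hard} can be reduced. For a term $t$ over a monadic signature,
let $\bar t$ be the word of its function symbols, read from the root. It
includes a final constant, but not a final variable.

\begin{lemma}\label{lem:one}
Let $S=\{\ell\to r\}$ over a monadic signature. A term $t$ is recurrent if and
only if $\bar\ell$ is a prefix of both $\bar r$ and $\bar t$. In particular,
$\SNdp{S}{S}$ holds if and only if $\bar\ell$ is not a prefix of $\bar r$.
\end{lemma}

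\begin{proof}
The term $t$ is a redex if and only if $\bar\ell$ is a prefix of $\bar t$. Let
$v$ be the longest common prefix of $\bar\ell$ and $\bar r$. A step at depth $i$
leaves the first $i+|v|$ symbols unchanged.

If $v=\bar\ell$, then steps neither create nor destroy a root redex, and the
claim follows. If $v=\bar r\ne\bar\ell$, then $\bar r$ contains no constant,
every step shortens the term, and no term is recurrent. Otherwise $\bar\ell$ and
$\bar r$ begin with $vf$ and $vf'$ for distinct symbols $f,f'$. After a root
step the term begins with $vf'$. Steps below the root preserve this prefix, so
there is no second root step. \qed
\end{proof}

\begin{lemma}\label{lem:unary}
Over a monadic signature with at most one unary symbol, $\SNdp{R}{S}$ and
$\SNdps{R}{S}{t}$ are decidable for arbitrary $R$ and $S$.
\end{lemma}

\begin{proof}
Every term has the form $f^k(c)$, with $c$ a constant or a variable. Store $k$
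in a counter and $c$ in a finite control, using one state for all variables. The
rules act as follows, in each case provided $k\ge i$.
\begin{itemize}
\item A rule $f^i(x)\to f^l(x)$ changes $k$ to $k-i+l$. It has the same effect
  at every position, including the root.
\item A rule $f^i(c)\to f^l(c')$ changes $(c,k)$ to $(c',k-i+l)$. This is a root
  step if and only if $k=i$.
\item A rule $f^i(x)\to f^l(c')$ changes $(c,k)$ to $(c',k'+l)$ for any $k'\le
  k-i$. This is a root step if and only if $k'=0$.
\end{itemize}
A one-counter automaton with zero tests simulates these steps, allows the rules
of $R$ only at the root, and visits an accepting state exactly when it has
simulated a root step of $R$. For a pushdown system, the set of configurations
from which some run visits accepting states infinitely often is effectively
regular~\cite{BEM97}. Both properties reduce to membership or emptiness for such
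a set. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Fix a signature $\Sigma$ and a number $k\ge1$, and consider the TRSs $S$ over
$\Sigma$ with at most $k$ rules. The properties $\SNdp{S}{S}$ and
$\SNdps{S}{S}{t}$ are $\cpi{1}{1}$-complete if
\begin{itemize}
\item $\Sigma$ contains a symbol of arity at least two, or
\item $\Sigma$ contains two unary symbols and $k\ge2$.
\end{itemize}
In all other cases both properties are decidable.
\end{theorem}

\begin{proof}
Completeness follows from Theorem~\ref{thm:hard} and Lemma~\ref{lem:known}(i).
In the other cases $\Sigma$ is monadic, and either $k=1$ or there is at most one
unary symbol. Then Lemma~\ref{lem:one} or Lemma~\ref{lem:unary} applies. \qed
\end{proof}

\section{Conclusion and Future work}

We have classified top termination by signature and number of rules. It is
always either decidable or $\cpi{1}{1}$-complete, and the second alternative
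begins at one linear term rule and at two string rules. Consequently, even for
these small systems, no method with arithmetically checkable certificates can
prove all finite dependency pair problems finite.

For problems in which the pairs differ from the rules, our results leave one
case open: a monadic signature with at least two unary symbols, where $S$ is a
single rule. In particular, we do not know whether one string pair and one
different string rule suffice for $\cpi{1}{1}$-hardness. A decision procedure
for this case would also decide reachability for one-rule string rewriting.
Indeed, for fresh letters $\#$ and $\$$, we have $u\to_S^*v$ if and only if the
problem with the single pair $\#v\$\to\#u\$$ is not finite.

Lemma~\ref{lem:tidy} depends on the start word being finite. Our proof therefore
does not apply to uniform infinitary strong normalization~\cite{EGZ09,End10},
where start terms may be infinite. The number of rules needed there remains to
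be determined.

\end{document}
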